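\documentclass[aps,prd,preprint]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{The Equation of State and Quark Number Susceptibility of Cold Quark Matter with Massive Quarks: Leading Logarithms from Hard Dense Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By renormalizing the hard-dense-loop (HDL) effective action, we calculate in closed form the $\alpha_s^3\ln^2\alpha_s$ term in the equation of state (EOS) of QCD at zero temperature, for arbitrary quark masses and flavor chemical potentials. With quark masses the EOS was previously known only through order $\alpha_s^2$. We find that soft gluons renormalize the velocity $u$ with which color propagates on the Fermi surface. It runs with the scale $\nu$ as $du/d\ln(1/\nu)=\alpha_sN_c(1-u^2)/2\pi$, an effect that is absent for massless quarks. The new term reduces to the known one in the massless limit and has the opposite sign for nonrelativistic quarks. We also obtain the corresponding term in the quark number susceptibility (QNS), and we sum the leading logarithms of the HDL theory to all orders for arbitrary masses.

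\bigskip

\noindent PACS Number(s): 12.38.Mh, 12.38.Cy, 11.10.Wx, 11.10.Hi
\end{abstract}

\maketitle

The equation of state (EOS) of quantum chromodynamics (QCD) at high density constrains the matter in the cores of neutron stars \cite{KK}. The sign problem keeps lattice simulations out of this regime \cite{Forcrand}, and the available first-principles tool is the weak-coupling expansion, supplemented by the resummation of hard dense loops (HDL) \cite{BP,Manuel}. Jiang, Li, Huang, Sun and Zong \cite{Jiang} calculated the EOS and the quark number susceptibility (QNS) of massless quarks from the HDL quark propagator, and compared their pressure with the $O(\alpha_s^2)$ result \cite{FM,FPS}. The massless expansion has since advanced by a full order. The term $\alpha_s^3\ln^2\alpha_s$ was found in Refs.~\cite{LL,SoftL,Soft}, the term $\alpha_s^3\ln\alpha_s$ in Ref.~\cite{Mixed}, and the remaining constant in Refs.~\cite{ADK,Four}. The soft logarithms were resummed in Ref.~\cite{FK}, which left quark masses to future work. With a massive strange quark, as required by realistic matter, the expansion has remained at order $\alpha_s^2$ since Ref.~\cite{KRV}, and later renormalization group improvements start from that order \cite{FK2}.

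In the present paper we calculate the leading term of the next order for arbitrary masses. It cannot be obtained by inserting the massive screening mass into the massless formula, because the massive HDL action has a second running parameter besides the coupling. We derive its renormalization group equation and check it against the exchange energy of full QCD. The main result is Eq.~(\ref{main}). From it we obtain the QNS, and we then extend it to all orders within the HDL theory.

We consider unpaired quark matter with gauge group $SU(N_c)$ and write $d_A=N_c^2-1$. Flavor $f$ has mass $m_f\geq0$ and chemical potential $\mu_f>m_f$, and
\begin{equation}
p_f=\sqrt{\mu_f^2-m_f^2},\qquad v_f=p_f/\mu_f .
\end{equation}
We expand in $\alpha_s=g^2/4\pi$ at fixed ratios of the $\mu_f$ and $m_f$. The common magnitude of the chemical potentials is denoted by $\mu$, and $\alpha_s$ is evaluated at this scale. Screening introduces the soft scale $m_E\sim g\mu$, and with it the large logarithm
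\begin{equation}
L=\ln(\mu/m_E)=-\tfrac12\ln\alpha_s+O(1).
\end{equation}

According to Ref.~\cite{Soft}, the pressure through order $\alpha_s^3$ is the sum of three contributions. The hard one is given by the ordinary loop expansion. The soft one consists of the one- and two-loop vacuum diagrams of the gluonic HDL theory. The mixed one is the one-loop HDL diagram with one insertion of an $O(\alpha_s)$ hard correction to the gluon self-energy. The divergences at the boundary between the two scales cancel in the sum, as was verified explicitly for massless quarks in Ref.~\cite{ADK}. We work in this standard framework. The masses change the small-angle behavior of quark scattering, and we examine this point separately below.

Let us subtract the boundary divergences at a scale $\nu$, and include the mixed term in the soft part. Then ${\cal P}={\cal P}_{\rm hard}(\nu)+{\cal P}_{\rm soft}(\nu)$ is independent of $\nu$. With ${\cal R}=d{\cal P}_{\rm soft}/d\ln\nu$ one has
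\begin{equation}
{\cal P}={\cal P}_{\rm hard}(\mu)+{\cal P}_{\rm soft}(m_E)+\int_0^Ld\ell\;{\cal R},\qquad \ell=\ln\frac{\mu}{\nu}.
\label{RG}
\end{equation}
The first term contains no $\ln\alpha_s$. The second is of order $m_E^4$ and depends on $L$ only through the running parameters, so it contributes at most $\alpha_s^3L$. The $O(\alpha_s^3)$ part of ${\cal R}$, which includes the mixed insertions, also contributes at most $\alpha_s^3L$. The coefficient of $\alpha_s^3L^2$ is therefore fixed by the leading-order ${\cal R}$ and the one-loop running of its parameters. Both follow from the one-loop divergences of the HDL theory.

At leading power in the gluon momenta, a quark near the point $p_f{\bf n}$ of the Fermi surface moves only in the plane spanned by $x_4$ and $x_\parallel={\bf n}\cdot{\bf x}$. Counting both spin states, there are $p_f^2d\Omega_{\bf n}/2\pi^2$ such modes per unit transverse area. The HDL action is thus a sum of two-dimensional determinants \cite{EN,Hong,Schafer},
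\begin{equation}
\Gamma[A]=\frac{1}{4g^2}\int d^4x\,F^a_{\mu\nu}F^a_{\mu\nu}
+\sum_f\frac{p_f^2}{2\pi^2}\int d\Omega_{\bf n}\int d^2x_\perp\,\gamma(u_f),
\label{action}
\end{equation}
\begin{equation}
\gamma(u)=-\ln\det(D_4-iuD_\parallel).
\end{equation}
Here $D_\mu=\partial_\mu-iA_\mu^aT^a$ and ${\rm tr}\,T^aT^b=\delta^{ab}/2$. The directions ${\bf n}$ and $-{\bf n}$ together form a Dirac fermion, whose determinant is defined gauge invariantly; this fixes the contact terms. At the hard scale $u_f=v_f+O(\alpha_s)$, but we keep $u_f$ as a free parameter. The quadratic part of Eq.~(\ref{action}) gives the self-energy
\begin{equation}
\Pi_{\mu\nu}(K)=\frac{g^2}{2\pi^2}\sum_fp_f^2\,\pi_{\mu\nu}(u_f),\qquad
\pi_{\mu\nu}(u)=\int\frac{d\Omega_{\bf n}}{4\pi}\,
\frac{u\,\epsilon_\mu\epsilon_\nu}{k_4^2+u^2k_\parallel^2},
\label{Pi}
\end{equation}
where $\epsilon_4=k_\parallel$ and $\epsilon_i=-k_4n_i$. For every $u>0$ the eikonal denominators in Eq.~(\ref{action}) vanish only at zero frequency. The infrared power counting of the soft diagrams is therefore that of the massless theory, in which they are infrared finite \cite{Soft}.

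We calculate the one-loop divergences of Eq.~(\ref{action}) in background Feynman gauge \cite{Abbott}, expanding in the second variation of the HDL term. Each insertion carries two powers of $p_f$, so only the terms with zero, one and two insertions can be ultraviolet divergent. The term with no insertion is that of pure Yang--Mills theory. The coupling $\alpha(\ell)$ of the soft theory, with $\alpha(0)=\alpha_s$, thus obeys
\begin{equation}
\frac{d\alpha}{d\ell}=\frac{11N_c}{6\pi}\,\alpha^2 .
\label{beta}
\end{equation}

The term with one insertion can be evaluated to all orders in the background field. Introduce
\begin{equation}
z=ux_4-ix_\parallel,\qquad
D_z=\frac{D_4+iuD_\parallel}{2u},\qquad
D_{\bar z}=\frac{D_4-iuD_\parallel}{2u}.
\end{equation}
Following Ref.~\cite{PW}, let the matrix $M(x)$ solve $D_{\bar z}M=0$, as a power series in $A$. The propagator in the plane is then exactly
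\begin{equation}
{\cal G}(x,y)=\frac{M(x)M^{-1}(y)}{2\pi z},
\label{prop}
\end{equation}
where from now on $z$ refers to the separation $x-y$. Define $\Phi=(D_zM)M^{-1}$. Since $[D_{\bar z},D_z]=F_{4\parallel}/2u$, this field satisfies $(D_4-iuD_\parallel)\Phi=F_{4\parallel}$ and is traceless. With $[y,x]$ the straight Wilson line, the covariant Taylor expansion about $y$ reads
\begin{equation}
S\equiv[y,x]\,M(x)M^{-1}(y)=1+z\Phi+\frac{z^2}{2}\left(D_z\Phi+\Phi^2\right)+\frac{z\bar z}{4u}F_{4\parallel}+O(|z|^3).
\end{equation}
Consequently both ${\rm tr}\,S$ and ${\rm tr}\,S^{-1}$ equal $N_c+\frac12z^2\,{\rm tr}\,\Phi^2+O(|z|^3)$. The Fierz identity then gives
\begin{equation}
{\rm tr}\left(T^aST^aS^{-1}\right)=\frac12\left({\rm tr}\,S\;{\rm tr}\,S^{-1}-1\right)
=\frac{d_A}{2}+\frac{N_c}{2}\,z^2\,{\rm tr}\,\Phi^2+O(|z|^3).
\label{Fierz}
\end{equation}

We first need the derivative $\partial_u\gamma={\rm Tr}\,(iD_\parallel{\cal G})$, which we define by gauge-invariant point splitting. At separated points $iD_\parallel{\cal G}=D_z{\cal G}$, and
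\begin{equation}
{\rm tr}\,[y,x]D_z{\cal G}
=\frac{1}{2\pi}\,{\rm tr}\left\{-\frac{S}{z^2}+\frac{[y,x]\Phi(x)[x,y]\,S}{z}\right\}
=-\frac{N_c}{2\pi z^2}+\frac{{\rm tr}\,\Phi^2}{4\pi}+O(|z|).
\end{equation}
Dropping the field-independent term, one obtains
\begin{equation}
\partial_u\gamma=\frac{1}{4\pi}\int d^2y\;{\rm tr}\,\Phi^2 .
\label{du}
\end{equation}
At second order in $A$ this agrees with the derivative of Eq.~(\ref{Pi}).

Next we shift $A\to A+b$, where $b$ is the quantum field. It enters $\gamma$ through $\eta\cdot b$, with $\eta_4=1$, $\eta_i=-iun_i$ and $\eta^2=1-u^2$. By Eq.~(\ref{prop}), the part of $\gamma$ quadratic in $b$ is
\begin{equation}
\gamma^{(2)}=\frac{1}{8\pi^2}\int\frac{d^2x\,d^2y}{z^2}\;
{\rm tr}\left[\eta\cdot b(x)\,M(x)M^{-1}(y)\,\eta\cdot b(y)\,M(y)M^{-1}(x)\right],
\label{second}
\end{equation}
up to a contact term. This is to be averaged with the background propagator, whose short-distance form is
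\begin{equation}
\langle b^a_\mu(x)b^b_\nu(y)\rangle=\frac{g^2\delta_{\mu\nu}\,[x,y]^{ab}}{4\pi^2|x-y|^2}
+O\left(F_{\mu\nu}\ln|x-y|\right)+\mbox{regular}.
\label{gluon}
\end{equation}
The logarithmic term is traceless in color at coincident points. It therefore gives no divergence, either in Eq.~(\ref{second}) or in the contact term. The regular part gives none because the angular integral of $1/z^2$ vanishes. The first term of Eq.~(\ref{gluon}) produces the trace (\ref{Fierz}), whose field-independent part is a pure power divergence. For separations between $1/\Lambda$ and $1/\nu$, the remainder is
\begin{align}
\langle\gamma^{(2)}\rangle_{\rm div}
&=\frac{g^2(1-u^2)}{8\pi^2}\,\frac{N_c}{2}\int d^2y\;{\rm tr}\,\Phi^2\int\frac{d^2x}{4\pi^2|x-y|^2}\nonumber\\
&=\frac{\alpha N_c}{2\pi}\,(1-u^2)\,\ln\frac{\Lambda}{\nu}\;\partial_u\gamma ,
\label{div}
\end{align}
where Eq.~(\ref{du}) was used in the last step. The whole divergence is absorbed in the velocity. Thus $p_f$ is not renormalized, while
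\begin{equation}
\frac{du_f}{d\ell}=\frac{\alpha N_c}{2\pi}\,(1-u_f^2).
\label{flow}
\end{equation}

The speed of light is an infrared-stable fixed point of Eq.~(\ref{flow}). A flow of this type is familiar from graphene \cite{GGV}; here it concerns the colored excitations of a Fermi surface and is purely non-Abelian. Massless quarks sit at the fixed point, so their $m_E^2$ runs like the pure-gauge coupling. This explains the one-loop equality of the two counterterms, found in Ref.~\cite{ABPS} and used in Ref.~\cite{FK}. It also explains the appearance of the pure-gauge beta function noticed in Ref.~\cite{SoftL}.

The logarithm in Eq.~(\ref{div}) comes from gluons whose transverse momentum $q_\perp$ is large compared with the external momenta $K$. One must therefore ask whether the curvature of the Fermi surface introduces a further scale $q_\perp\sim\sqrt{Kp_f}$. At the order considered, the corrected quark loop carries a single internal gluon, which takes the quark from ${\bf p}=p\,{\bf n}$ to ${\bf p}'=p'{\bf n}'$. Choose $q_\parallel=p'-p$ and ${\bf q}_\perp=p_f({\bf n}'-{\bf n})$ as integration variables. The quark energies then do not depend on $q_\perp$. Moreover,
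\begin{equation}
|{\bf p}'-{\bf p}|^2=q_\parallel^2+q_\perp^2\,\frac{pp'}{p_f^2},\qquad
{\bf n}'\cdot{\bf k}={\bf n}\cdot{\bf k}+O\left(\frac{kq_\perp}{p_f}\right).
\end{equation}
The corrections to the eikonal integrand are thus suppressed by the ratio of a soft momentum to $p_f$, whatever the value of $q_\perp/q_\parallel$. No new scale arises.

We can check this conclusion, together with the sign and coefficient of Eq.~(\ref{flow}), in full QCD. Take one flavor and give color $i$ the Fermi momentum $p_f+\delta_i$, with $\sum_i\delta_i=0$. For free quarks the grand potential density rises by
\begin{equation}
\frac{p_f^2\,v_f}{2\pi^2}\sum_i\delta_i^2 .
\label{stiff}
\end{equation}
The Hartree term is a tree-level gluon exchange and does not renormalize the HDL action. With exact kinematics, the exchange energy density is \cite{BC}
\begin{equation}
{\cal E}_x=-\frac{g^2}{2}\sum_{i,j}\left(1-\frac{\delta_{ij}}{N_c}\right)
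\int\frac{d^3p\,d^3p'}{(2\pi)^6}\,\frac{n_i(p)\,n_j(p')}{EE'}\left(\frac{m_f^2}{q^2}-\frac12\right),
\end{equation}
where $n_i$ are the occupation numbers and $q^2=|{\bf p}-{\bf p}'|^2-(E-E')^2$. Since the kernel is symmetric, we may replace $2n_in_j'$ by $n_in_i'+n_jn_j'-(n_i-n_j)(n_i'-n_j')$, a prime denoting the argument $p'$. The terms with a single color are analytic in the $\delta_i$. In the last term both momenta lie in a shell of thickness $|\delta_i-\delta_j|\sim\delta$, and the integral $\int d^2q_\perp/q_\perp^2$ extends from $\delta$ to $p_f$. The nonanalytic part is therefore
\begin{equation}
\frac{g^2}{4}(1-v_f^2)\sum_{i,j}\frac{p_f^2(\delta_i-\delta_j)^2}{2\pi^2}\,\frac{\ln(p_f/\delta)}{4\pi^2}
=\frac{p_f^2}{2\pi^2}\,\frac{\alpha_sN_c}{2\pi}(1-v_f^2)\ln\frac{p_f}{\delta}\,\sum_i\delta_i^2 .
\end{equation}
Comparison with Eq.~(\ref{stiff}) reproduces Eq.~(\ref{flow}). The infrared logarithm of the hard calculation matches the ultraviolet logarithm of the soft one over the whole range of momenta.

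It remains to calculate the term with two insertions. Its prefactor already has dimension four, so only its field-independent part diverges. The contribution of this part to the pressure is $(d_A/4)\int d^4K\,(2\pi)^{-4}\,\Pi_{\mu\nu}\Pi_{\nu\mu}/K^4$, which gives
\begin{equation}
{\cal R}=\frac{d_A}{8\pi^2}\left(\frac{\alpha}{\pi}\right)^2\sum_{f,f'}p_f^2p_{f'}^2\,
\frac{H(u_f,u_{f'})}{u_f^2u_{f'}^2}.
\label{R}
\end{equation}
Here $H(u,w)$ is $u^2w^2$ times the average of $\pi_{\mu\nu}(u)\pi_{\nu\mu}(w)$ over the direction of $K$. Put $s=|{\bf k}|/|k_4|$ and $\theta_u=\arctan(us)$. The longitudinal eigenvalue and the doubly degenerate transverse eigenvalue of $\pi_{\mu\nu}(u)$ are
\begin{equation}
\pi_L=\frac{(1+s^2)(us-\theta_u)}{u^2s^3},\qquad
\pi_T=\frac{(1+u^2s^2)\theta_u-us}{2u^2s^3}.
\end{equation}
The normalized angular measure is $(4/\pi)\,s^2ds/(1+s^2)^2$. We use the abbreviations
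\begin{equation}
U=1-u^2,\qquad W=1-w^2,\qquad \langle h\rangle=\frac2\pi\int_0^\infty ds\,h .
\end{equation}
A partial fraction decomposition in $s^2$ yields
\begin{align}
H=\bigg\langle&\frac{3(us-\theta_u)(ws-\theta_w)}{s^4}
+\theta_u\theta_w\left[\frac{UW}{(1+s^2)^2}+\frac{U+W}{1+s^2}-\frac{U+W}{s^2}\right]
-\frac{uw(2+s^2)}{(1+s^2)^2}\nonumber\\
&+\left\{w\,\theta_u\left[\frac{1+U}{s(1+s^2)}-\frac{Us}{(1+s^2)^2}\right]+(u\leftrightarrow w)\right\}\bigg\rangle .
\label{PF}
\end{align}
The representation $\theta_u=\int_0^udc\,s/(1+c^2s^2)$ reduces four of the integrals to elementary ones:
\begin{align}
\left\langle\frac{3(us-\theta_u)(ws-\theta_w)}{s^4}\right\rangle
&=uw(u+w)-u^3\ln\frac{u+w}{u}-w^3\ln\frac{u+w}{w},\nonumber\\
\left\langle\frac{\theta_u\theta_w}{s^2}\right\rangle&=u\ln\frac{u+w}{u}+w\ln\frac{u+w}{w},\nonumber\\
\left\langle\frac{\theta_u}{s(1+s^2)}\right\rangle&=\ln(1+u),\qquad
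\left\langle\frac{s\,\theta_u}{(1+s^2)^2}\right\rangle=\frac{u}{2(1+u)} .
\end{align}
The purely rational term of Eq.~(\ref{PF}) gives $-3uw/2$. For the other two integrals we set $s=\tan\varphi$ and use the Fourier series
\begin{equation}
\theta_u=\sum_{n\geq1}(-1)^{n+1}\,\frac{1-r_u^n}{n}\,\sin2n\varphi,\qquad r_u=\frac{1-u}{1+u}.
\end{equation}
Orthogonality of the sines gives
\begin{align}
\left\langle\frac{\theta_u\theta_w}{1+s^2}\right\rangle
&=B\equiv\frac12\left[\frac{\pi^2}{6}-{\rm Li}_2(r_u)-{\rm Li}_2(r_w)+{\rm Li}_2(r_ur_w)\right],\nonumber\\
\left\langle\frac{\theta_u\theta_w}{(1+s^2)^2}\right\rangle
&=\frac B2-\frac{u\lambda_u}{2U}-\frac{w\lambda_w}{2W},
\end{align}
where
\begin{equation}
\lambda_u=\ln\frac{u+w}{u(1+w)}=U\partial_uB,\qquad
\lambda_w=\ln\frac{u+w}{w(1+u)}=W\partial_wB .
\end{equation}
Collecting the terms, we find
\begin{equation}
H(u,w)=\left(U+W+\frac{UW}{2}\right)B-u\left(1+\frac{3W}{2}\right)\lambda_u-w\left(1+\frac{3U}{2}\right)\lambda_w
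+\frac{uw}{2}(3u+3w-5).
\label{H}
\end{equation}
The running of the velocity enters through
\begin{align}
G(u,w)&\equiv u^2U\,\partial_u\!\left(\frac{H}{u^2}\right)\nonumber\\
&=-uU(2+W)B+u^2W\lambda_u+3uwU\lambda_w+uw(1-u)(2+3u)-\frac{2U}{u}\,H .
\label{G}
\end{align}

We can now evaluate Eq.~(\ref{RG}). Let $a=\alpha_s/\pi$, and recall that $p_f/v_f=\mu_f$. Equations (\ref{beta}), (\ref{flow}) and (\ref{R}) give
\begin{equation}
\left.\frac{d{\cal R}}{d\ell}\right|_{\ell=0}=\frac{d_AN_c}{8\pi^2}\,a^3\sum_{f,f'}\mu_f^2\mu_{f'}^2
\left[\frac{11}{3}H(v_f,v_{f'})+G(v_f,v_{f'})\right].
\end{equation}
The integral in Eq.~(\ref{RG}) begins with ${\cal R}L+\frac12(d{\cal R}/d\ell)L^2$, evaluated at $\ell=0$. The leading logarithms of the QCD pressure at orders $\alpha_s^2$ and $\alpha_s^3$ are therefore
\begin{equation}
{\cal P}_{\rm log}=\frac{d_A}{8\pi^2}\sum_{f,f'}\mu_f^2\mu_{f'}^2
\left\{-\frac12\,H\,a^2\ln\alpha_s+\frac{N_c}{8}\left[\frac{11}{3}H+G\right]a^3\ln^2\alpha_s\right\},
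\label{main}
\end{equation}
where $H$ and $G$ have the arguments $(v_f,v_{f'})$. The first term is the plasmon logarithm, which is contained in the ring sum of Ref.~\cite{KRV}. The second term is new whenever a mass is nonzero. A change of the mass scheme, or of the renormalization scale by a fixed factor, affects only less singular terms at each order.

Let us next turn to the QNS, $\chi_{ff'}=\partial^2{\cal P}/\partial\mu_f\partial\mu_{f'}$. The derivatives of the logarithms are subleading, so the leading logarithms of the whole matrix follow by differentiating the coefficients in Eq.~(\ref{main}). We write out the elements with $f\neq f'$. They require two quark loops, so that the logarithm is their dominant term. Put $u=v_f$ and $w=v_{f'}$. Since $\partial u/\partial\mu_f=U/(u\mu_f)$, one has
\begin{equation}
\frac{\partial}{\partial\mu_f}\left[\mu_f^2\,h(u)\right]=\mu_f\,{\cal O}_uh,\qquad
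{\cal O}_u=2+\frac Uu\,\partial_u .
\end{equation}
Applying these operators to Eq.~(\ref{H}) gives
\begin{align}
Z&\equiv{\cal O}_wH=2UB-2u\lambda_u-2w(1+U)\lambda_w+u(2-4w+3uw),\nonumber\\
X&\equiv{\cal O}_uZ=\frac{2UW}{u+w}+4(u+w)-6uw-4u\lambda_u-4w\lambda_w .
\end{align}
From $G=(u{\cal O}_u-2/u)H$ one also finds
\begin{equation}
Y(u,w)\equiv{\cal O}_u{\cal O}_wG=U\left(\partial_uX-\frac Xu+\frac{2Z}{u^3}\right).
\end{equation}
The leading logarithms of the off-diagonal QNS are then
\begin{equation}
\chi_{ff'}^{\rm log}=\frac{d_A\,\mu_f\mu_{f'}}{8\pi^2}
\left\{-X\,a^2\ln\alpha_s+\frac{N_c}{8}\left[\frac{22}{3}X+Y(u,w)+Y(w,u)\right]a^3\ln^2\alpha_s\right\}.
\label{chi}
\end{equation}
At $u=w=1$ one has $X=2$, $Z=1$ and $\partial_uX=0$. Both coefficients in Eq.~(\ref{chi}) therefore have no correction of order $m_f^2/\mu_f^2$.

We now return to the EOS and sum the leading logarithms of the theory (\ref{action}). Although this action is nonlocal, it is generated by local two-dimensional fermions, and its counterterms are local in that formulation. The divergence (\ref{div}) is the expectation value of the normal-ordered square of the color current. By the Sugawara construction \cite{KZ}, this operator is proportional to the color part of the Hamiltonian density, so adding it changes $u$ and nothing else. The one-loop counterterms thus never lead out of the family of actions (\ref{action}), and we have calculated them for every $u$. The leading logarithms of a local theory are determined at all orders by iterating its one-loop counterterms \cite{BCo}. They are hence summed by inserting the solutions of Eqs.~(\ref{beta}) and (\ref{flow}) into Eq.~(\ref{RG}). These solutions are
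\begin{equation}
\alpha(\ell)=\frac{\alpha_s}{1-11N_c\alpha_s\ell/6\pi},\qquad
\frac{1-u_f}{1+u_f}=\frac{1-v_f}{1+v_f}\left(\frac{\alpha_s}{\alpha}\right)^{6/11}.
\label{sol}
\end{equation}
Taking $\alpha$ as the integration variable, we obtain
\begin{equation}
{\cal P}^{\rm HDL}_{\rm LL}=\frac{3d_A}{44\pi^3N_c}\int_{\alpha_s}^{\alpha(L)}d\alpha\sum_{f,f'}p_f^2p_{f'}^2\,
\frac{H\big(u_f(\alpha),u_{f'}(\alpha)\big)}{u_f^2(\alpha)\,u_{f'}^2(\alpha)} .
\label{all}
\end{equation}
This contains the terms $\alpha_s^{n+1}\ln^n\alpha_s$ of the HDL pressure for all $n\geq1$. For small masses we use
\begin{equation}
H(1,1)=\frac12,\qquad \partial_uH(1,1)=\frac52-\frac{\pi^2}{6}.
\label{vals}
\end{equation}
With $y=\alpha(L)/\alpha_s$, $\Sigma_\mu=\sum_f\mu_f^2$ and $\Sigma_m=\sum_fm_f^2$, the integral becomes
\begin{equation}
{\cal P}^{\rm HDL}_{\rm LL}=\frac{3d_A\alpha_s\Sigma_\mu}{44\pi^3N_c}
\left\{\left(\frac{\Sigma_\mu}{2}-\Sigma_m\right)(y-1)
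+\frac{11(\pi^2-9)}{30}\,\Sigma_m\left(y^{5/11}-1\right)\right\}+O(m_f^4).
\label{small}
\end{equation}
For $\Sigma_m=0$ this is the leading-logarithmic series of Ref.~\cite{FK}. The fractional power of $y$ is due to the running velocity.

Let us compare our results with the literature. In Ref.~\cite{Jiang} the HDL approximation is applied to the quark propagator, the density integral requires a momentum cutoff, and the pressure approaches the free value much more slowly than the perturbative one. Here the resummation is applied to the gluons, and the dependence on the separation scale cancels. Equation (\ref{main}) consequently consists of terms of the weak-coupling expansion of QCD itself. For $N_c=3$ and three flavors at a common $\mu$, with $m_u=m_d=0$, Eqs.~(\ref{main}) and (\ref{vals}) give
\begin{equation}
\frac{{\cal P}_{\rm log}}{3\mu^4/4\pi^2}=-\left[3-\frac{15-\pi^2}{3}\,\frac{m_s^2}{\mu^2}\right]a^2\ln\alpha_s
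+\left[\frac{33}{4}-\frac{69-4\pi^2}{6}\,\frac{m_s^2}{\mu^2}\right]a^3\ln^2\alpha_s+O\left(\frac{m_s^4}{\mu^4}\right).
\label{strange}
\end{equation}
The coefficient $-3$ is that of Refs.~\cite{FM,FPS}. The coefficient $33/4$ agrees with Refs.~\cite{Soft,Mixed,ADK}. For unequal chemical potentials the massless result is proportional to $\Sigma_\mu^2$, which reproduces the leading-logarithmic coefficients in Table III of Ref.~\cite{ADK}.

The nonrelativistic limit provides a different check. For $u\to0$,
\begin{equation}
H(u,u)\simeq\frac43(1-\ln2)\,u^3,\qquad G(u,u)\simeq-\frac23(1-\ln2)\,u^2 .
\end{equation}
The Abelian theory is obtained by the replacements $d_A\to1$, $\alpha_s\to2\alpha_{\rm em}$ and $N_c\to0$. The first term of Eq.~(\ref{main}) then gives the correlation energy $\pi^{-2}(1-\ln2)\ln r_s$ hartree per electron, the classic result for the electron gas \cite{GB}. The second term vanishes, in agreement with the absence of an $r_s\ln^2r_s$ term in that system. In QCD, on the other hand, $G$ dominates over $H$ in this limit. For a single flavor with $v_f\ll1$ the double logarithm is
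\begin{equation}
-\frac{d_AN_c(1-\ln2)}{96\pi^2}\,m_f^2p_f^2\,a^3\ln^2\alpha_s .
\end{equation}
The running of the coupling alone would give a term of the opposite sign, smaller by one power of $v_f$.

Finally, we state the range of validity of these results. Equations (\ref{main}) and (\ref{chi}) hold in full QCD, within the standard separation of hard and soft scales, as $\alpha_s\to0$ at fixed $v_f>0$. Near the threshold of a flavor they require $\alpha_sL\ll v_f$. We have not calculated the mass dependence of the $\alpha_s^3\ln\alpha_s$ and $\alpha_s^3$ terms. In the massless theory these terms are numerically important at neutron-star densities \cite{ADK}, so a precision EOS will need them as well. Equation (\ref{all}) is a result of the HDL theory, as is the resummation of Ref.~\cite{FK}. We have identified it with the leading logarithms of full QCD only through order $\alpha_s^3$. At higher orders, operators suppressed by powers of $K/\mu$ could contribute to the same powers of $\ln\alpha_s$, in particular through the double logarithms of the Cooper channel \cite{Son}. We have not excluded this possibility.

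In summary, we have found the complete one-loop renormalization of the HDL action for massive quarks. It consists of the pure-gauge running of the coupling, a flow of the color velocity toward the speed of light, and a vacuum term. From these we have obtained the $\alpha_s^3\ln^2\alpha_s$ terms of the EOS and of the QNS of cold quark matter, in closed form and for arbitrary masses and chemical potentials. They extend the massive weak-coupling expansion beyond order $\alpha_s^2$. The same renormalization group equations sum the leading logarithms of the HDL theory to all orders.

\begin{thebibliography}{99}

\bibitem{KK} O. Komoltsev and A. Kurkela, Phys. Rev. Lett. \textbf{128}, 202701 (2022).

\bibitem{Forcrand} P. de Forcrand, PoS \textbf{LAT2009}, 010 (2009).

\bibitem{BP} E. Braaten and R. D. Pisarski, Nucl. Phys. B \textbf{337}, 569 (1990).

\bibitem{Manuel} C. Manuel, Phys. Rev. D \textbf{53}, 5866 (1996).

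\bibitem{Jiang} Y. Jiang, H. Li, S. S. Huang, W. M. Sun and H. S. Zong, \textit{The Equation of State and Quark Number Susceptibility in Hard-Dense-Loop Approximation}, arXiv preprint (July 2010).

\bibitem{FM} B. A. Freedman and L. D. McLerran, Phys. Rev. D \textbf{16}, 1169 (1977).

\bibitem{FPS} E. S. Fraga, R. D. Pisarski and J. Schaffner-Bielich, Phys. Rev. D \textbf{63}, 121702 (2001).

\bibitem{LL} T. Gorda, A. Kurkela, P. Romatschke, S. S\"appi and A. Vuorinen, Phys. Rev. Lett. \textbf{121}, 202701 (2018). The sign of the coefficient was corrected in Ref.~\cite{SoftL}.

\bibitem{SoftL} T. Gorda, A. Kurkela, R. Paatelainen, S. S\"appi and A. Vuorinen, Phys. Rev. Lett. \textbf{127}, 162003 (2021).

\bibitem{Soft} T. Gorda, A. Kurkela, R. Paatelainen, S. S\"appi and A. Vuorinen, Phys. Rev. D \textbf{104}, 074015 (2021).

\bibitem{Mixed} T. Gorda, R. Paatelainen, S. S\"appi and K. Sepp\"anen, Phys. Rev. Lett. \textbf{131}, 181902 (2023).

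\bibitem{ADK} S. Abreu, M. Delto and A. Kurkela, arXiv:2612.26762.

\bibitem{Four} T. Gorda \textit{et al.}, arXiv:2612.27161.

\bibitem{FK} L. Fernandez and J.-L. Kneur, Phys. Rev. Lett. \textbf{129}, 212001 (2022).

\bibitem{KRV} A. Kurkela, P. Romatschke and A. Vuorinen, Phys. Rev. D \textbf{81}, 105021 (2010).

\bibitem{FK2} L. Fernandez and J.-L. Kneur, arXiv:2408.16674; L. Fernandez \textit{et al.}, arXiv:2606.29576.

\bibitem{EN} R. Efraty and V. P. Nair, Phys. Rev. Lett. \textbf{68}, 2891 (1992).

\bibitem{Hong} D. K. Hong, Phys. Lett. B \textbf{473}, 118 (2000).

\bibitem{Schafer} T. Sch\"afer, Nucl. Phys. A \textbf{728}, 251 (2003).

\bibitem{Abbott} L. F. Abbott, Nucl. Phys. B \textbf{185}, 189 (1981).

\bibitem{PW} A. M. Polyakov and P. B. Wiegmann, Phys. Lett. B \textbf{131}, 121 (1983).

\bibitem{GGV} J. Gonz\'alez, F. Guinea and M. A. H. Vozmediano, Nucl. Phys. B \textbf{424}, 595 (1994).

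\bibitem{ABPS} J. O. Andersen, E. Braaten, E. Petitgirard and M. Strickland, Phys. Rev. D \textbf{66}, 085016 (2002).

\bibitem{BC} G. Baym and S. A. Chin, Nucl. Phys. A \textbf{262}, 527 (1976).

\bibitem{KZ} V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B \textbf{247}, 83 (1984).

\bibitem{BCo} M. B\"uchler and G. Colangelo, Eur. Phys. J. C \textbf{32}, 427 (2003).

\bibitem{GB} M. Gell-Mann and K. A. Brueckner, Phys. Rev. \textbf{106}, 364 (1957).

\bibitem{Son} D. T. Son, Phys. Rev. D \textbf{59}, 094019 (1999).

\end{thebibliography}

\end{document}
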